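\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\HC}{\mathrm{hc}}
\newcommand{\hc}{\mathrm{hc}_{\mathrm{odd}}}
\newcommand{\F}{\check{\mathcal{F}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Kostant conjecture]{A short proof of the Kostant conjecture for Clifford algebras}
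\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The odd Harish-Chandra projection carries the primitive invariants of a complex
simple Lie algebra $\g$ onto a Cartan subalgebra $\h$. Kostant conjectured that
it turns their grading by degree into the grading of $\h$ defined by the
principal $\fsl_2$-triple of the dual Lie algebra $\check\g$. This was proved in
2011 by Joseph and by Alekseev and Moreau, through a long analysis of Zhelobenko
invariants and Kostant's structure theory of $\Cl(\g)$.

We give a short proof, the same for all types, which needs neither. The
Harish-Chandra projection of an element of $(U\g\otimes\g)^\g$ is a polynomial
map $u:\h\to\h$. We show that the rational map
$(\pm1+\ad(\lambda+\check e))^{-1}u(\lambda)$, where $\check e\in\check\g$ is the
principal nilpotent element, has no poles. Joseph's theorem follows by comparing
degrees, and the conjecture by an orthogonality argument.
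\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a complex simple Lie algebra of rank $r$, with
exponents $m_1,\dots,m_r$ and a nondegenerate invariant symmetric form $B$. The
algebra $(\wedge\g)^\g$ is generated by a graded space $P=\bigoplus_m P_{2m+1}$ of
primitive invariants, which has a basis in degrees $2m_i+1$. In \cite{K97},
Kostant studied the image of $P$ under the antisymmetrization map
$q:\wedge\g\to\Cl(\g)$. If $\theta:\g\to\Cl(\g)$ denotes the inclusion of the
generators, the \emph{odd Harish-Chandra projection} $\hc:\Cl(\g)\to\Cl(\h)$ is the
projection along $\theta(\n_-)\Cl(\g)+\Cl(\g)\theta(\n_+)$. Bazlov \cite{B2} and
Kostant found that $\hc\circ q$ maps $P$ isomorphically onto $\theta(\h)$, so that
$\h$ inherits a grading from $P$.

A second grading comes from the Lie algebra $\check\g$ of the dual root system.
We use $B$ to identify its Cartan subalgebra $\h^*$ with $\h$. Let $\F_m\h$ be the
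intersection of $\h$ with the sum of all $(2m+1)$-dimensional simple submodules of
$\check\g$ under the principal $\fsl_2$, and put
$\F^{(m)}\h=\bigoplus_{k\le m}\F_k\h$.

\medskip
\noindent\textbf{Kostant Conjecture.} For all $m\ge0$,
\[
\hc\big(q(P_{2m+1})\big)=\theta(\F_m\h).
\]

Type $A$ was settled by Bazlov \cite{B}. The general case rests on the following
result, in which $\HC_\g$ is the generalized Harish-Chandra projection of
\cite{KNV}, $\HC:U\g\to S\h$ is the usual one, and $\ev_\rho$ is evaluation at the
half-sum of the positive roots.

\medskip
\noindent\textbf{Joseph's Theorem} (\cite{J,J2})\textbf{.} Each of the maps
$(\ev_\rho\otimes1)\circ\HC_\g$ and $(\ev_\rho\circ\HC)\otimes1$ sends
$(U^{(m)}\g\otimes\g)^\g$ onto $\F^{(m)}\h$.
\medskip

Joseph starts from one relation for each simple root. He applies products of
Bernstein--Gelfand--Gelfand operators to these relations and determines the
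structure of the resulting ``Zhelobenko monoid''. This involves a sign problem and
extra work when $\g$ is not simply laced, and it reduces the theorem to its
symmetric algebra version, due to Alekseev and Rohr (see \cite{R}). Alekseev and
Moreau \cite{AM} showed that both images in Joseph's theorem agree with the
filtration of $\h$ coming from $P$, which gives the conjecture; see also
\cite[\S5]{J2}. Their argument uses the $\rho$-decomposition of $\Cl(\g)$ and the
formulas for $q(P)$ established in \cite{K97}. Later, Kusumastuti and Moreau
\cite{KM} gave a combinatorial proof in types $A$ and $C$. Calvert, Grizelj, Krutov
and Pand\v zi\'c \cite{CGKP} rederived Kostant's description of $\Cl(\g)^\g$ by
transgression in Weil algebras, and obtained a version of the conjecture for
certain symmetric pairs.

In this note we replace both halves of the proof. Our first result,
Proposition~\ref{resolvent}, is the main new point. Let $u:\h\to\h$ be the
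$\rho$-shifted projection of an element of $(U\g\otimes\g)^\g$, and let $\eps=1$
for the generalized projection and $\eps=-1$ for the usual one. We prove that the
equation in $\check\g$
\[
\eps X(\lambda)+[\lambda+\check e,X(\lambda)]=u(\lambda)
\]
has a \emph{polynomial} solution $X$. The reason is that the poles of the rational
solution lie on the hyperplanes $\langle\lambda,\check\alpha\rangle=-\eps$ with
$\alpha$ positive, while an $\fsl_2$ computation shows that they are permuted by
the Weyl group. On the line $\lambda=t\rho$, this forces
$\ad_{\check e}^{\,k}u(t\rho)$ to have $k$ distinct zeros, hence to vanish as soon as
$k>\deg u$.

Our second observation is that no description of $q(P)$ is needed in advance.
Joseph's theorem lets us lift an orthonormal basis of $\h$ to invariants in
$\Cl(\g)$ of degrees at most $2m_i+1$. The products of these lifts are mutually
orthogonal, and a dimension count then shows that the lifts are homogeneous and
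primitive.

Apart from the PBW theorem and the basic theory of $\fsl_2$ and of Clifford
algebras, we use only the following classical facts.
\begin{enumerate}
\item[(A)] Under its principal $\fsl_2$, the Lie algebra $\check\g$ is a direct sum
of simple modules of dimensions $2m_1+1,\dots,2m_r+1$ \cite{K59}.
\item[(B)] There are homogeneous invariant polynomials $\phi_1,\dots,\phi_r$ on
$\g$, of degrees $m_i+1$, whose restrictions to $\h$ have linearly independent
differentials at every regular point \cite[\S7.3]{D}, \cite[\S3.13]{H}.
\item[(C)] The Poincar\'e polynomial of $(\wedge\g)^\g$ is
$\prod_i(1+t^{2m_i+1})$ (Hopf, Koszul, Samelson, Chevalley; see
\cite[\S4.3]{K97}).
\item[(D)] By Weyl's formula, the simple $\g$-module $V_\rho$ of highest weight
$\rho$ has character $e^\rho\prod_{\alpha>0}(1+e^{-\alpha})$.
\end{enumerate}
The steps that we share with earlier work are proved again here, and their sources
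are given where they occur.

\section{The principal filtration of $\h$}

Let $\Delta\supset\Delta^+\supset\Pi$ be the roots, the positive roots and the
simple roots of $\g$, and let $W$ be the Weyl group. Throughout, $\h^*$ is
identified with $\h$ by $B$, and we write $\langle\ ,\ \rangle$ for the restriction
of $B$ to $\h$. Thus $\check\alpha=2\alpha/\langle\alpha,\alpha\rangle$, the
reflections are $s_\alpha\lambda=\lambda-\langle\lambda,\check\alpha\rangle\alpha$,
and $S\h$ is the algebra of polynomial functions on $\h$.

The Lie algebra $\check\g$ has Cartan subalgebra $\h$ and roots
$\langle\,\cdot\,,\check\alpha\rangle$, $\alpha\in\Delta$. Its Chevalley generators
satisfy
\begin{equation}\label{relations}
[\lambda,\check e_\beta]=\langle\lambda,\check\beta\rangle\check e_\beta,\qquad
[\lambda,\check f_\beta]=-\langle\lambda,\check\beta\rangle\check f_\beta,\qquad
[\check e_\beta,\check f_\gamma]=\delta_{\beta\gamma}\,\beta
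\end{equation}
for $\lambda\in\h$ and $\beta,\gamma\in\Pi$. Let $\check\g_k$ be the
$k$-eigenspace of $\ad\rho$ in $\check\g$. Then $\check\g_0=\h$, the sum
$\check\fb=\bigoplus_{k\ge0}\check\g_k$ is the standard Borel subalgebra, and
\[
\check e=\sum_{\beta\in\Pi}\check e_\beta\in\check\g_1 .
\]

The principal $\fsl_2$ is spanned by a triple $(\check e,2\rho,\check f)$, and the
spaces $\F_m\h$ are the zero weight spaces of its isotypic components. These
components are orthogonal for the Killing form of $\check\g$. The restriction of
that form to $\h$ is $W$-invariant, hence a nonzero multiple of $B$. So
$\h=\bigoplus_m\F_m\h$ is an orthogonal decomposition. By (A) and $\fsl_2$-theory,
\begin{equation}\label{filtration}
\dim\F_m\h=\#\{i: m_i=m\},\qquad
\F^{(m)}\h=\{x\in\h:\ \ad_{\check e}^{\,m+1}x=0\}.
\end{equation}

\section{Primitive invariants and the odd Harish-Chandra projection}

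The algebra $\Cl(\g)$ is generated by $\theta(\g)$ subject to
$\theta(x)^2=B(x,x)$. It is filtered by the spaces
$\Cl^{(k)}(\g)=q(\wedge^{\le k}\g)$, and the equivariant map $q$ identifies
$\wedge\g$ with the associated graded algebra. Extend $B$ to $\wedge\g$ by
determinants, and let $(\wedge\g)^\g_+$ be the span of the invariants of positive
degree. By definition, $P$ is the orthogonal complement of
$(\wedge\g)^\g_+\wedge(\wedge\g)^\g_+$ in $(\wedge\g)^\g_+$, and
$P_k=P\cap\wedge^k\g$. We shall prove the conjecture in its graded form.

\begin{theorem}\label{Kostant}
For all $m\ge0$, we have $\hc\big(q(P_{2m+1})\big)=\theta(\F_m\h)$.
\end{theorem}

The proof is given in Section~\ref{sec:end}. Here we collect what we need about
$\hc$. For $x\in\g$, let $\tau(x)$ be the unique element of $q(\wedge^2\g)$ with
$[\tau(x),\theta(y)]=\theta([x,y])$ for all $y\in\g$. The map $\tau$ extends to an
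algebra homomorphism $U\g\to\Cl(\g)$, and $[\tau(x),\,\cdot\,]$ is the adjoint
action of $x$ on $\Cl(\g)$. If the root vectors $x_\alpha$ are normalized by
$B(x_\alpha,x_{-\alpha})=1$, then for $h\in\h$
\begin{equation}\label{tauh}
\begin{aligned}
\tau(h)&=\frac14\sum_{\alpha\in\Delta^+}\langle\alpha,h\rangle
\big(\theta(x_\alpha)\theta(x_{-\alpha})-\theta(x_{-\alpha})\theta(x_\alpha)\big)\\
&=\langle\rho,h\rangle-\frac12\sum_{\alpha\in\Delta^+}\langle\alpha,h\rangle\,
\theta(x_{-\alpha})\theta(x_\alpha).
\end{aligned}
\end{equation}
Multiplication identifies $\wedge\n_-\otimes\Cl(\h)\otimes\wedge\n_+$ with
$\Cl(\g)$. Looking at the weights of ordered monomials, we get
\begin{equation}\label{weights}
\tau(\n_-)\subset\theta(\n_-)\Cl(\g),\qquad
\tau(\n_+)\subset\Cl(\g)\theta(\n_+),
\end{equation}
and also $c-\hc(c)\in\Cl(\g)\theta(\n_+)$ whenever $c$ has weight zero.

For $c\in\Cl(\g)$, let $T(c)\in\C$ be the constant term of $q^{-1}(c)$. Computing in
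an orthonormal basis of $\g$, one finds
\begin{equation}\label{form}
T\big(q(v)q(v')\big)=(-1)^{k(k-1)/2}B(v,v'),\qquad v\in\wedge^k\g,\quad v'\in\wedge\g .
\end{equation}
The next statement is a variant of Bazlov's theorem \cite[Theorem 4.1]{B2}. It
comes from Kostant's observation that the spin module of $\g$ is a multiple of
$V_\rho$ (see \cite{K97}).

\begin{proposition}\label{trace}
The map $\hc:\Cl(\g)^\g\to\Cl(\h)$ is an algebra homomorphism, and
$T(\hc(c))=T(c)$ for all $c\in\Cl(\g)^\g$.
\end{proposition}

\begin{proof}
If $M$ is a finite-dimensional $\mathbb Z/2$-graded module over $\Cl(\g)$ or
$\Cl(\h)$, then $\tr_M=(\dim M)\,T$. Indeed, consider a nonempty product of distinct
orthonormal generators. If it is odd, it reverses parity. If it is even, it
anticommutes with its first factor, which is invertible. In both cases its trace is
zero.

Take $M=\Cl(\g)/\Cl(\g)\theta(\n_+)\cong\wedge\n_-\otimes\Cl(\h)$, and let $\g$ act
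by left multiplication through $\tau$. By \eqref{tauh}, the class of an element of
adjoint weight $\nu$ has weight $\rho+\nu$. So the $\rho$-weight space of $M$ is
$M_\rho=\Cl(\h)$, and the character of $M$ is
$2^re^\rho\prod_{\alpha>0}(1+e^{-\alpha})$. By (D), $M\cong V_\rho\otimes M_\rho$.

An element $c\in\Cl(\g)^\g$ commutes with $\tau(\g)$, so it acts on $M$ as
$1\otimes c|_{M_\rho}$. Since $\theta(\n_+)$ kills $M_\rho$, the operator
$c|_{M_\rho}$ is left multiplication by $\hc(c)$. Hence $\hc$ is multiplicative on
invariants, and
\[
T(c)=\frac{\tr_M(c)}{\dim M}=\frac{\tr_{\Cl(\h)}(\hc(c))}{\dim\Cl(\h)}=T(\hc(c)).
\qedhere
\]
\end{proof}

\section{A resolvent without poles gives Joseph's theorem}

We treat the two projections together. Fix $\eps\in\{1,-1\}$, and make
$N=U\g\otimes\g$ into a $U\g$-bimodule by setting, for $x\in\g$,
\[
x\cdot(z\otimes y)=xz\otimes y,\qquad
(z\otimes y)\cdot x=
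\begin{cases}
zx\otimes y-z\otimes[x,y]&\text{if }\eps=1,\\
zx\otimes y&\text{if }\eps=-1.
\end{cases}
\]
Invariants in $N$ are always taken for the diagonal adjoint action. We filter $N$
by the spaces $U^{(m)}\g\otimes\g$. Both sides of the bimodule structure induce
ordinary multiplication on the associated graded space $S\g\otimes\g$.

Let $\fl\supset\h$ be a standard Levi subalgebra, and write
$\g=\fu_-\oplus\fl\oplus\fu_+$ with nilradicals $\fu_\pm\subset\n_\pm$. The action
map $U\fu_-\otimes(U\fl\otimes\g)\otimes U\fu_+\to N$ is an isomorphism of filtered
spaces, because by PBW its associated graded map is bijective. Hence
\begin{equation}\label{PBW}
N=(U\fl\otimes\g)\oplus(\fu_-\cdot N+N\cdot\fu_+),
\end{equation}
and both summands are stable under the adjoint action and the left action of $\fl$.
For $\fl=\h$, we obtain a left $S\h$-linear projection
\[
\pi_\eps:N\to S\h\otimes\g ,
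\]
which maps $N^\g$ into $S\h\otimes\h$. By definition, $\pi_1=\HC_\g$ and
$\pi_{-1}=\HC\otimes1$.

\begin{theorem}[Joseph]\label{Joseph}
For $\eps=\pm1$ and all $m\ge0$, we have
\[
(\ev_\rho\otimes1)\circ\pi_\eps\big((U^{(m)}\g\otimes\g)^\g\big)=\F^{(m)}\h .
\]
\end{theorem}

To $a\in N^\g$ we attach the polynomial map
\[
u_a:\h\to\h,\qquad u_a(\lambda)=(\ev_{\lambda-\rho}\otimes1)\big(\pi_\eps(a)\big),
\]
so that the theorem concerns the values $u_a(2\rho)$. We need two propositions. The
first restates the relations in \cite[\S2.4]{J} and \cite[\S3.3]{J2}. As in
\cite[\S2]{J2}, we derive them by reduction to $\fsl_2$.

\begin{proposition}\label{rankone}
Let $a\in N^\g$ and $\beta\in\Pi$. There are polynomial maps
$y:\h\to\beta^\perp$ and $\psi:\h\to\C$, both invariant under
$\lambda\mapsto s_\beta\lambda$, such that
\[
u_a(\lambda)=y(\lambda)+\big(\langle\lambda,\check\beta\rangle+\eps\big)\,\psi(\lambda)\,\beta .
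\]
\end{proposition}

\begin{proof}
Let $(e,\check\beta,f)$ be an $\fsl_2$-triple of $\g$ for the root $\beta$, and let
$\fl=\h+\C e+\C f=\beta^\perp\oplus\fsl_2$. The component $a'$ of $a$ in the first
summand of \eqref{PBW} is $\fl$-invariant, and $\pi_\eps(a)=\pi_\eps(a')$. The
centre $\beta^\perp$ of $\fl$ has centralizer $\fl$ in $\g$, so
$a'\in(U\fl\otimes\fl)^\fl$.

Recall that $U\fsl_2$ is the tensor product of its centre with a sum of simple
modules, one in each odd dimension, the three-dimensional one being $\fsl_2$.
Therefore $(U\fl\otimes\fl)^\fl$ is generated, as a left module over the centre $Z$
of $U\fl$, by $1\otimes\beta^\perp$ and
\[
\Omega=\check\beta\otimes\check\beta+2\,e\otimes f+2\,f\otimes e .
\]
The projection $\pi_\eps$ fixes $1\otimes\beta^\perp$ and kills $f\otimes e$. Since
$2\,e\otimes f=2(1\otimes f)\cdot e+(1+\eps)\otimes\check\beta$, we have
$\pi_\eps(\Omega)=(\check\beta+1+\eps)\otimes\check\beta$. Its value at
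$\lambda-\rho$ is $(\langle\lambda,\check\beta\rangle+\eps)\check\beta$, and
$\check\beta$ is a multiple of $\beta$.

It remains to consider the coefficients. For $z\in Z$ we have
$z-\HC(z)\in\n_-U\g$, so $\pi_\eps(z\cdot b)=\HC(z)\pi_\eps(b)$ for all $b\in N$.
The algebra $Z$ is generated by $\beta^\perp$ and the Casimir element
$(\check\beta+1)^2+4fe$. For each of these generators $z$, the function
$\lambda\mapsto\ev_{\lambda-\rho}(\HC(z))$ is $s_\beta$-invariant.
\end{proof}

In the rest of this section, all brackets are taken in $\check\g$.

\begin{proposition}\label{resolvent}
For every $a\in N^\g$, there is a polynomial map $X:\h\to\check\fb$ such that
\[
\eps X(\lambda)+[\lambda+\check e,X(\lambda)]=u_a(\lambda),\qquad\lambda\in\h .
\]
\end{proposition}

\begin{proof}
The operator $A(\lambda)=\eps+\ad(\lambda+\check e)$ on $\check\g$ is triangular in
a root basis, with diagonal entries $\eps$ and
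$\eps+\langle\lambda,\check\alpha\rangle$, $\alpha\in\Delta$. It is invertible for
generic $\lambda$ and preserves $\check\fb$. So
$X(\lambda)=A(\lambda)^{-1}u_a(\lambda)$ is a rational map with values in
$\check\fb$. Let $D$ be the least common denominator of its coordinates. By
Cramer's rule on $\check\fb$,
\begin{equation}\label{denominator}
D(\lambda)\quad\text{divides}\quad
\prod_{\alpha\in\Delta^+}\big(\eps+\langle\lambda,\check\alpha\rangle\big).
\end{equation}

Fix $\beta\in\Pi$, and let $\psi$ be as in Proposition~\ref{rankone}. Put
$\ell=\langle\lambda,\check\beta\rangle$ and $g=\exp(\ell\ad\check f_\beta)$. This is
an automorphism of $\check\g$ which depends polynomially on $\lambda$. By
\eqref{relations},
\[
g(x)=x+\ell\langle x,\check\beta\rangle\check f_\beta\quad(x\in\h),\qquad
g(\check e)=\check e-\ell\beta-\ell^2\check f_\beta .
\]
Hence $g(\lambda+\check e)=s_\beta\lambda+\check e$, and so
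$gA(\lambda)=A(s_\beta\lambda)g$. Also, $g$ fixes $\beta^\perp$ pointwise and
$g(\beta)=\beta+2\ell\check f_\beta$. Proposition~\ref{rankone} and
\eqref{relations} now give
\[
g\,u_a(\lambda)-u_a(s_\beta\lambda)
=2\ell\psi(\lambda)\big(\beta+(\ell+\eps)\check f_\beta\big)
=2\ell\psi(\lambda)\,A(s_\beta\lambda)\check f_\beta .
\]
Applying $A(s_\beta\lambda)^{-1}$, we obtain
\[
X(s_\beta\lambda)=g\,X(\lambda)-2\ell\psi(\lambda)\check f_\beta .
\]

Thus $D(\lambda)X(s_\beta\lambda)$ is polynomial, which means that
$D(s_\beta\lambda)$ divides $D(\lambda)$. This holds for every $\beta\in\Pi$, so $D$
is $W$-invariant up to scalars. Applying the longest element of $W$ to
\eqref{denominator}, we see that $D$ also divides
$\prod_{\alpha\in\Delta^+}(\eps-\langle\lambda,\check\alpha\rangle)$. Since
$\eps\ne0$, the two products have no common factor. Hence $D$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Joseph}]
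Let $a\in(U^{(m)}\g\otimes\g)^\g$, so that $\deg u_a\le m$. Take $X$ as in
Proposition~\ref{resolvent} and write $X(t\rho)=\sum_{k\ge0}X_k(t)$, with
$X_k(t)\in\check\g_k$ polynomial in $t$. The equation for $X$ becomes
\[
\eps X_0(t)=u_a(t\rho),\qquad (\eps+kt)X_k(t)=-[\check e,X_{k-1}(t)]\quad(k\ge1).
\]
Therefore, for all $k\ge0$,
\begin{equation}\label{zeros}
\ad_{\check e}^{\,k}\,u_a(t\rho)=(-1)^k\,\eps(\eps+t)(\eps+2t)\cdots(\eps+kt)\,X_k(t).
\end{equation}
The left side has degree at most $m$ in $t$, so it vanishes for $k=m+1$. By
\eqref{filtration}, $u_a(t\rho)\in\F^{(m)}\h$ for all $t$. Taking $t=2$ gives one
inclusion.

For the other, let $\bar u_a$ be the homogeneous part of degree $m$ of $u_a$. The
vector $\bar u_a(\rho)$ is the coefficient of $t^m$ in $u_a(t\rho)$, so it lies in
$\F^{(m)}\h$. For $k=m$, equation \eqref{zeros} shows that $X_m$ is constant.
Comparing the coefficients of $t^m$, we find
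$\ad_{\check e}^{\,m}u_a(t\rho)=\prod_{j=1}^m(t+\eps/j)\,\ad_{\check e}^{\,m}\bar u_a(\rho)$,
that is,
\begin{equation}\label{leading}
u_a(t\rho)\equiv\prod_{j=1}^m\Big(t+\frac{\eps}{j}\Big)\,\bar u_a(\rho)
\pmod{\F^{(m-1)}\h}.
\end{equation}

Now view the gradient of the polynomial $\phi_i$ in (B) as an element of
$(S^{m_i}\g\otimes\g)^\g$, and symmetrize the first factor to get
$a_i\in(U^{(m_i)}\g\otimes\g)^\g$. The associated graded map of $\pi_\eps$ is
restriction of polynomials from $\g$ to $\h$, so $\bar u_{a_i}$ is the gradient of
$\phi_i|_\h$. As $\rho$ is regular, the vectors
$\bar u_{a_i}(\rho)\in\F^{(m_i)}\h$ are linearly independent. By
\eqref{filtration}, those with $m_i\le m$ form a basis of $\F^{(m)}\h$, for every
$m$. The factors $2+\eps/j$ are nonzero, so by \eqref{leading} and induction on $m$
the same is true of the vectors $u_{a_i}(2\rho)$.
\end{proof}

\begin{remark}
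The conjugation of $\lambda+\check e$ into $s_\beta\lambda+\check e$ is a standard
device in the theory of the Kostant section and of Miura transformations. The
coordinates of $X$ take the place of the polynomials that Joseph constructs in
\cite{J} with Bernstein--Gelfand--Gelfand operators. Here they are defined all at
once inside $\check\g$, so there are no signs or relations between them to check.
The statement about the vectors $\bar u_{a_i}(\rho)$ obtained along the way is the
symmetric algebra version of the conjecture; see \cite{R} and \cite[\S3.2]{J}.
\end{remark}

\section{Orthogonality gives the Kostant conjecture}\label{sec:end}

From now on $\eps=1$. Following \cite{AM}, consider the equivariant map
\[
\mu:N\to\Cl(\g),\qquad \mu(z\otimes y)=\tau(z)\theta(y).
\]
It sends $U^{(m)}\g\otimes\g$ into $\Cl^{(2m+1)}(\g)$. The following identity and its
proof are due to Alekseev and Moreau \cite[\S4]{AM}.

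\begin{proposition}\label{transfer}
For $a\in N^\g$, we have $\hc(\mu(a))=\theta\big(u_a(2\rho)\big)$.
\end{proposition}

\begin{proof}
For $x\in\g$ and $b\in N$, we have $\mu(x\cdot b)=\tau(x)\mu(b)$. The relation
$[\tau(x),\theta(y)]=\theta([x,y])$ gives $\mu(b\cdot x)=\mu(b)\tau(x)$. By
\eqref{weights}, $\hc\circ\mu$ vanishes on $\n_-\cdot N+N\cdot\n_+$, so we may
replace $a$ by $\pi_1(a)\in S\h\otimes\h$. For $z\in S\h$, formula \eqref{tauh} and
induction on the degree show that $\tau(z)-\ev_\rho(z)$ lies in the right ideal
$\theta(\n_-)\Cl(\g)$. Hence $\hc(\mu(z\otimes y))=\ev_\rho(z)\theta(y)$ for
$y\in\h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kostant}]
Write $J^{(k)}=\Cl^{(k)}(\g)^\g$. Choose an orthonormal basis $v_1,\dots,v_r$ of $\h$
with $v_i\in\F_{m_i}\h$. By Theorem~\ref{Joseph} and Proposition~\ref{transfer},
there are elements
\[
c_i\in J^{(2m_i+1)}\quad\text{with}\quad\hc(c_i)=\theta(v_i).
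\]
For $I=\{i_1<\dots<i_s\}\subset\{1,\dots,r\}$, put $c_I=c_{i_1}\cdots c_{i_s}$ and
$d_I=\sum_{i\in I}(2m_i+1)$, so that $c_I\in J^{(d_I)}$. By
Proposition~\ref{trace}, the numbers $T(c_Ic_K)$ can be computed in $\Cl(\h)$, and
we get
\begin{equation}\label{orthogonal}
T(c_Ic_K)=\pm\,\delta_{IK}.
\end{equation}
In particular, the $c_I$ are linearly independent. By (C), the dimension of
$J^{(k)}$ is the number of subsets $I$ with $d_I\le k$. So the corresponding $c_I$
form a basis of $J^{(k)}$.

Write $c_I=q(p_I)+c'$, with $p_I\in(\wedge^{d_I}\g)^\g$ and $c'\in J^{(d_I-1)}$. Then
$c'$ is a linear combination of the $c_K$ with $d_K<d_I$. For such $K$, we have
$T(c_Ic_K)=0$ by \eqref{orthogonal} and $T(q(p_I)c_K)=0$ by \eqref{form}. Hence
$T(c'c_K)=0$, and \eqref{orthogonal} forces $c'=0$. Thus $c_I=q(p_I)$.

Put $p_i=p_{\{i\}}$. Passing to the associated graded algebra, we get
$p_I=p_{i_1}\wedge\dots\wedge p_{i_s}$. By \eqref{form} and \eqref{orthogonal},
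these products form an orthogonal basis of $(\wedge\g)^\g$ consisting of
non-isotropic vectors. As the $p_i$ have odd degree, the products with $|I|\ge2$
span $(\wedge\g)^\g_+\wedge(\wedge\g)^\g_+$. Therefore $p_1,\dots,p_r$ is a basis of
$P$. Since $p_i$ has degree $2m_i+1$ and $\hc(q(p_i))=\theta(v_i)$, the theorem
follows.
\end{proof}

\begin{remark}
Let $P^{(k)}=\bigoplus_{j\le k}P_j$. Theorems \ref{Kostant} and \ref{Joseph} give, for
$\eps=\pm1$,
\[
\theta\Big((\ev_\rho\otimes1)\circ\pi_\eps\big((U^{(m)}\g\otimes\g)^\g\big)\Big)
=\theta(\F^{(m)}\h)=\hc\big(q(P^{(2m+1)})\big).
\]
This contains both main results of \cite{AM}. Moreover, $\hc$ maps the basis $(c_I)$
to a basis of $\Cl(\h)$, so it is an algebra isomorphism $\Cl(\g)^\g\to\Cl(\h)$
taking $q(P)$ to $\theta(\h)$. Thus the theorem of Bazlov and Kostant \cite{B2} and
Kostant's isomorphism $\Cl(\g)^\g\cong\Cl(P)$ \cite[Theorem B]{K97}, both of which
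are used in \cite{AM}, are consequences of the present proof.
\end{remark}

\end{document}
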